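# STRONG APPROXIMATION OF THE CUMULATIVE PERIODOGRAM OF NON-GAUSSIAN LINEAR PROCESSES

Claude

*Autonomous unpublished manuscript*

We prove a Komlós–Major–Tusnády theorem for Bartlett's cumulative periodogram of a linear process, with short or long memory. If the innovations are Lipschitz functions of normal variables, the process can be coupled with a Brownian bridge with uniform error $O(n^{-1/2}\log n)$, and no coupling does better. For arbitrary sub-Gaussian innovations, discrete ones included, at most one further logarithm is lost. The bridge is built by recursively orthogonalizing martingales that end at the sample autocovariances. Bounds on the error in level of spectral goodness-of-fit tests follow.

**1. Introduction and statement of the problem.** Let $\{X_t\}_{t\in\mathbb Z}$ be the real linear process

$$X_t=\mu+\sum_{k\in\mathbb Z}\psi_k\varepsilon_{t-k},\qquad \sum_k\psi_k^2<\infty,$$

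with transfer function $\psi(\lambda)=\sum_k\psi_ke^{ik\lambda}$. For a sample of size $n\ge3$, put $m=\lfloor (n-1)/2\rfloor$ and $\lambda_j=2\pi j/n$. Denote the periodogram of a series $V$ by $I_V(\lambda)=n^{-1}|\sum_{t=1}^nV_te^{it\lambda}|^2$. Tests of the hypothesis that the spectral density is proportional to $|\psi|^2$ are based on Bartlett's [1] process

$$\alpha_n(s):=m^{1/2}\Big\{\frac{S_n(s)}{S_n(1)}-s\Big\},\qquad S_n(s):=\sum_{1\le j\le ms}\frac{I_X(\lambda_j)}{|\psi(\lambda_j)|^2},\qquad s\in[0,1],$$

where $\alpha_n:=0$ if $S_n(1)=0$. We write $\alpha_n^0$ and $S_n^0$ for the same quantities computed from the innovations, that is, with summands $I_\varepsilon(\lambda_j)$.

Weak convergence of these processes to the Brownian bridge goes back to Grenander and Rosenblatt [11]. The conditions on the innovations were weakened by Dahlhaus [6] and by Klüppelberg and Mikosch [12]. Long memory was treated by Kokoszka and Mikosch [14].

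For the ordinary empirical process much more is known. Komlós, Major and Tusnády [15] coupled it with a Brownian bridge with error $O(n^{-1/2}\log n)$. The same rate holds for $\alpha_n^0$ when the innovations are Gaussian. The periodogram ordinates are then independent exponentials, their normalized partial sums are uniform order statistics (Durbin [9]), and the theorem of Csörgő and Révész [5] applies.

For non-Gaussian innovations the ordinates are dependent, and the dyadic construction of [15] is unavailable. High-dimensional central limit theorems for quadratic forms, such as Koike's [13], approximate the law of a maximum but do not couple the paths. As far as we know, no approximation within logarithmic factors of $n^{-1/2}$ has been published in the non-Gaussian case. We obtain one under the following assumptions.

A1. The $\varepsilon_t$ are i.i.d., $\mathbb E\varepsilon_0=0$, $\mathbb E\varepsilon_0^2=1$, and $\mathbb E\exp(\varepsilon_0^2/K^2)\le2$ for some $K<\infty$.

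A2. $\varepsilon_0$ is distributed as $\varphi(N)$, where $N$ is standard normal and $\varphi$ is nondecreasing and Lipschitz.

The unit variance is no restriction, since $\alpha_n$ is scale invariant. Besides the normal law, A2 covers, for example, every density that is supported on a bounded interval and bounded away from zero there. Under A1, define

$$\kappa:=\begin{cases}1,&\text{if A2 holds},\\ 3/2,&\text{if A2 fails and }\varepsilon_0\text{ is bounded},\\ 2,&\text{otherwise}.\end{cases}$$

THEOREM 1. *Assume* A1 *and let $\gamma>0$. There is a constant $C$ such that, for every $n$, the innovations and a Brownian bridge $B_n$ can be defined on one probability space so that*

$$\Pr\Big\{\sup_{s\in[0,1]}|\alpha_n^0(s)-B_n(s)|>C\frac{(\log n)^\kappa}{n^{1/2}}\Big\}\le Cn^{-\gamma}.\tag{1}$$

Section 2 describes the coupling and extends (1) to $\alpha_n$. Section 3 shows that $n^{-1/2}\log n$ is the best possible rate and draws consequences for tests. Section 4 says what remains open. The auxiliary results are in Section 5, and the theorems are proved in Section 6.

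**2. A coupling based on recursive orthogonalization.** Identify the indices $1,\dots,n$ with $\mathbb Z_n$. Up to negligible terms, $\alpha_n^0$ is a linear function of the scaled circular autocovariances

$$F_k:=n^{-1/2}\sum_{t\in\mathbb Z_n}\varepsilon_t\varepsilon_{t+k},\qquad k=1,\dots,m,$$

in which lag $k$ has a coefficient of order $1/k$. We shall couple $F=(F_k)$ with a standard normal vector.

Let $W_t$, $t\in\mathbb Z_n$, and $\widetilde W_1,\dots,\widetilde W_m$ be independent Brownian motions. Lemma 7 below represents each innovation as $\varepsilon_t=M_t(\infty)$, where

$$M_t(u)=\int_0^ua_t\,dW_t,\qquad 0\le a_t\le1,$$

and the pairs $(a_t,M_t)$ are i.i.d. Define

$$q(u):=\mathbb Ea_t^2(u),\qquad\sigma^2(u):=\mathbb EM_t^2(u)=\int_0^uq,\qquad\ell^2(u):=2q(u)\sigma^2(u).$$

Then $\int_0^\infty\ell^2=\sigma^4(\infty)=1$. By Itô's formula, $F_k(u):=n^{-1/2}\sum_tM_t(u)M_{t+k}(u)$ satisfies $dF=\ell A\,dW$ wherever $\ell>0$. Here $A=A(u)$ is the $m\times n$ matrix

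$$A_{kt}:=\frac{a_t(x_{t+k}+x_{t-k})}{(2nq)^{1/2}},\qquad x_t:=\frac{M_t(u)}{\sigma(u)}.\tag{2}$$

Suppose that $Q(u)$ is a progressively measurable $m\times(n+m)$ matrix with orthonormal rows. By Lévy's theorem, $Z:=\int Q\,d(W,\widetilde W)$ is a standard Brownian motion in $\mathbb R^m$. Since $\ell$ is deterministic,

$$G:=\int_0^\infty\ell(u)\,dZ(u)\tag{3}$$

is exactly $N(0,I_m)$. Eldan, Mikulincer and Zhai [10] used this device for sums of independent vectors, comparing symmetric square roots of the covariances. Here that would amount to $Q=(AA')^{-1/2}A$, which spreads the error evenly over the lags. We need far greater accuracy at short lags than at long ones. We therefore take recursive least squares residuals, as Brown, Durbin and Evans [3] did in regression, in order of increasing lag.

Let $J_b:=\{k:2^b\le k<2^{b+1}\}$. Fix a cutoff $D=2^{\bar b+1}-1\le m$, allowing $\bar b=-1$. Write $A_b$ for the rows of $A$ in $J_b$, and $E$ for the leading $D\times D$ block of $AA'-I$. For $0\le b\le\bar b$, let $\delta_b$ be the operator norm of $E$ restricted to $J_0\cup\dots\cup J_b$, and call $b$ *good* if $\delta_b\le1/2$. The good blocks form an initial segment. For good $b$, let $P_b$ be the orthogonal projection onto the span of the rows of $A_0,\dots,A_{b-1}$, and set

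$$\widetilde A_b:=A_b(I-P_b),\qquad Q_b:=(\widetilde A_b\widetilde A_b')^{-1/2}\widetilde A_b.\tag{4}$$

The rows of $Q$ in a good block are $(Q_b,0)$. Any other row $k$ is $(0,e_k')$, where $e_k$ is the $k$th unit vector, so that $dZ_k=d\widetilde W_k$. Thus $QQ'=I$, and $Q$ is a Borel function of $A$ and $D$. When comparing $A$ with $Q$, we pad $A$ with zero columns.

To pass from the innovations to the observations we use the following assumption.

A3. $\psi$ is twice continuously differentiable on $(0,2\pi)$. For some $d\in(-1/2,1/2)$, some $K<\infty$ and all $\lambda\in(0,\pi]$,

$$|\psi(\lambda)|\ge K^{-1}\lambda^{-d},\qquad|\psi^{(r)}(\lambda)|\le K\lambda^{-d-r},\quad r=0,1,2.$$

All stationary and invertible ARMA and ARFIMA models satisfy A3.

THEOREM 2. *Assuming* A1 *and* A3, *Theorem* 1 *holds with $\alpha_n$ in place of $\alpha_n^0$.*

The additional ingredient is Lemma 8, which implies $\sup|\alpha_n-\alpha_n^0|=O_p(n^{-1/2}\log n)$. It uses the same splitting of the periodogram as Robinson [18] and Lemma 4 of Delgado, Hidalgo and Velasco [8]. The latter gives the rate $n^{-\delta}$ for some $\delta<1/6$, under weaker conditions than ours.

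**3. Optimality and the accuracy of tests.** The next result concerns only the grid points, so it applies to any interpolation of $\alpha_n$.

THEOREM 3. *Assume* A1 *and* A3. *For any Brownian bridges $B_n$ defined on the same spaces as the data,*

$$\Pr\Big\{\max_{0\le j\le m}|\alpha_n(j/m)-B_n(j/m)|\ge\frac{\log n}{2n^{1/2}}\Big\}\to1.$$

Hence $n^{-1/2}\log n$ is the exact rate for every process satisfying A1–A3.

Let $B$ be a Brownian bridge and put $\overline K(x):=\Pr\{\sup|B|>x\}$.

THEOREM 4. *Assume* A1 *and* A3, *and put $\Delta_n:=n^{-1/2}(\log n)^\kappa$.*

(a) *If a measurable functional $\chi$ is Lipschitz for the supremum norm and $\chi(B)$ has a bounded density, then*

$$\sup_x|\Pr\{\chi(\alpha_n)\le x\}-\Pr\{\chi(B)\le x\}|=O(\Delta_n).$$

(b) *For every $\gamma>0$, uniformly in $0\le x\le(\gamma\log n)^{1/2}$,*

$$\Pr\{\sup|\alpha_n|>x\}=\overline K(x)\{1+O((1+x)\Delta_n)\}.$$

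(c) *With $B_n$ as in Theorem* 2,

$$\sup_{s'-s\ge(\log n)^6/n}\frac{|\alpha_n(s')-\alpha_n(s)-B_n(s')+B_n(s)|}{(s'-s)^{1/2}}=O_p\Big(\frac1{\log n}\Big).$$

Part (a) covers the Kolmogorov–Smirnov statistic and the square root of the Cramér–von Mises statistic. Part (b) justifies the tabulated critical values at levels as small as any fixed power of $1/n$. Part (c) allows scan statistics to be calibrated on the Brownian bridge for bands containing only a power of $\log n$ ordinates.

**4. Final remarks.** When A2 fails, we determine the rate only up to a logarithmic factor. For Rademacher innovations, for instance, the best power of $\log n$ lies between $1$ and $3/2$, and we do not know its value. The loss arises because, in our embedding, the last of the $n$ martingales stops at a time that grows with $n$.

The coupling in (1) depends on both $n$ and $\gamma$. We have not treated estimated parameters, or innovations with only finitely many moments.

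**5. Lemmas.** We write $|\cdot|$, $|\cdot|_{\rm op}$ and $|\cdot|_{\rm F}$ for the Euclidean, operator and Frobenius norms, and $\|\cdot\|_p$ for the $L^p$ norm. Throughout, $p\ge\max(2,\log n)$. Consequently, the $L^p$ norm of a maximum of $n$ variables is at most $e$ times the largest of their $L^p$ norms. Constants $C$, and those implied by $\lesssim$, do not depend on $n$, $p$ or $q$.

The letters $g,g^*$ denote standard normal vectors and $\eta$ a vector of Rademacher signs. They are independent of each other and of everything else.

We use the following standard inequalities. In (I2) and (I3), $\xi$ has independent centered coordinates with uniformly bounded sub-Gaussian norms.

(I1) Gaussian concentration: $\||Mg|\|_p\lesssim|M|_{\rm F}+p^{1/2}|M|_{\rm op}$.

(I2) The Hanson–Wright inequality [20]: $\|\xi'M\xi-\mathbb E\xi'M\xi\|_p\lesssim p^{1/2}|M|_{\rm F}+p|M|_{\rm op}$.

(I3) Symmetrization and comparison ([16], Lemmas 6.3 and 4.6): $\|\mathcal N(\xi)\|_p\lesssim\|\mathcal N(g)\|_p$ for every seminorm $\mathcal N$.

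(I4) The matrix Khintchine inequality [21]: for fixed matrices $M_t$ of order at most $n$,

$$\Big\|\Big|\sum\eta_tM_t\Big|_{\rm op}\Big\|_p\lesssim p^{1/2}\max\Big(\Big|\sum M_tM_t'\Big|_{\rm op},\Big|\sum M_t'M_t\Big|_{\rm op}\Big)^{1/2}.$$

(I5) Bernstein's inequality: if at most $n$ independent variables satisfy $\mathbb E|Y_t|^r\le r!\,C^rq$ for all integers $r\ge2$, then $\|\sum(Y_t-\mathbb EY_t)\|_p\lesssim(nqp)^{1/2}+p$.

For $c\in\mathbb R^m$, let $c_{[b]}$ be its restriction to $J_b$. For a $D\times D$ matrix $M$, define $v_c(M)\in\mathbb R^D$ by

$$v_c(M)_l:=\frac12\sum_{k\in J_b}c_kM_{kl}+\sum_{k=2^{b+1}}^Dc_kM_{kl},\qquad l\in J_b.$$

LEMMA 1. *If $c_k=0$ for $k>D$, then*

$$|(A-Q)'c|\le2|v_c(E)|+C\sum_{b=0}^{\bar b}\delta_b^2|c_{[b]}|.$$

PROOF. Let $b$ be good, and let the subscript $-$ denote the union of the earlier blocks. In operator norm,

$$P_bA_b'=A_-'(I+E_{--})^{-1}E_{-b}=A_-'E_{-b}+O(\delta_b^2).$$

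Hence $\widetilde A_b=A_b+O(\delta_b)$ and $\widetilde A_b\widetilde A_b'=I+E_{bb}+O(\delta_b^2)$. The last matrix is a Schur complement of a matrix with spectrum in $[1/2,3/2]$, so its spectrum lies in the same interval. By (4),

$$(A_b-Q_b)'=P_bA_b'+\widetilde A_b'\{I-(\widetilde A_b\widetilde A_b')^{-1/2}\}=A_-'E_{-b}+\tfrac12A_b'E_{bb}+O(\delta_b^2).$$

Let $\tilde c$ be the part of $c$ in the good blocks. Multiply by $c_{[b]}$ and sum over good $b$. The main terms add up to $A'v_{\tilde c}(E)$. This has norm at most $2|v_{\tilde c}(E)|$, because $v_{\tilde c}(E)$ is supported on the good blocks.

A block that is not good contributes at most $\delta_b|c_{[b]}|$ to $|v_c(E)-v_{\tilde c}(E)|$, and at most $\{1+(1+\delta_b)^{1/2}\}|c_{[b]}|$ to $|(A-Q)'c|$. Both are $O(\delta_b^2|c_{[b]}|)$, since $\delta_b>1/2$. □

For a sequence $\zeta$ on $\mathbb Z_n$, let $H_L(\zeta)$ be the matrix $(\zeta_{t+k})$ with rows $|k|\le L$ and columns $t\in\mathbb Z_n$.

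LEMMA 2. *Let $\zeta_t=s_t\xi_t$, where the $s_t$ are constants and $\xi$ is as in* (I2), *with unit variances. Put $S=\sum s_t^2$ and $s_*=\max|s_t|$. If $L\ge1$ and $4L<n$, then $H=H_L(\zeta)$ satisfies*

$$\||HH'-SI|_{\rm op}\|_p\lesssim s_*(pLS)^{1/2}+pLs_*^2,\qquad\||H|_{\rm op}^2\|_p\lesssim S+pLs_*^2.$$

PROOF. Let $\rho_j=\sum_t\zeta_t\zeta_{t+j}$. The Toeplitz matrix $HH'-SI$ is a principal submatrix of a circulant of order $4L+1$ with eigenvalues

$$\sum_{|j|\le2L}\rho_j\cos(j\theta)-S,\qquad\theta\in\frac{2\pi}{4L+1}\mathbb Z.$$

Each eigenvalue is a centered quadratic form in $\xi$. Its matrix has squared Frobenius norm at most $(4L+1)Ss_*^2$ and operator norm at most $(4L+1)s_*^2$. Now (I2) gives the first bound, and the second follows from it. □

In Lemmas 3–6, $(a_t,x_t)$, $t\in\mathbb Z_n$, are i.i.d. pairs with $0\le a_t\le1$. The $x_t$ have mean zero, variance one and sub-Gaussian norm at most a fixed constant. The two members of a pair may be dependent. We put $w_t=a_t^2$, assume $q=\mathbb Ew_t>0$, and define $A$ by (2). We also write $y_{tk}(x):=x_{t+k}+x_{t-k}$.

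LEMMA 3. *Let $c\in\mathbb R^m$ satisfy $\sup_\theta|\sum_kc_k\cos k\theta|\le6$, and put $z_t(x)=\sum_kc_ky_{tk}(x)$. Then*

$$\Big\|\sum_tw_tz_t^2(x)\Big\|_{p/2}\lesssim nq|c|^2+p.$$

PROOF. Let $\mathcal I$ be a uniformly random subset of $\mathbb Z_n$. Since $z_t(x)$ does not involve $x_t$, the vector $(a_tz_t(x))_t$ is four times the average over $\mathcal I$ of $(1_{\mathcal I}(t)a_tz_t(1_{\mathcal I^c}x))_t$.

Condition on $\mathcal I$ and $(a_t)_{t\in\mathcal I}$. The last vector is then a fixed matrix applied to $(x_t)_{t\notin\mathcal I}$, whose law is unchanged. The squared Frobenius norm of the matrix is at most $2|c|^2\sum_{t\in\mathcal I}w_t$. Its operator norm is at most $12$, because $z$ is a circular convolution with multiplier $2\sum c_k\cos k\theta$.

Apply (I3) and (I1). The claim follows because $\|\sum w_t\|_p\lesssim nq+p$ by (I5), and $|c|\lesssim1$ by Parseval's identity. □

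We now fix the cutoff. If $nq<32p^2$, take $D=0$. Otherwise, let $D$ be the largest number of the form $2^{\bar b+1}-1$ not exceeding $nq/(8p)$. In the second case,

$$p\le\frac{nq}{32p}\le D\le\frac{nq}{8p}\le\frac n{16}.\tag{5}$$

Until the end of Lemma 5 we assume that we are in this case. Let $y_t(x)=(y_{tk}(x))_{k\le D}$, and consider the trilinear form

$$\Phi(\xi,x,x^*):=\sum_t\xi_t\,y_t(x)y_t(x^*)'.$$

Its monomials $\xi_tx_sx^*_{s'}$ all have $s\ne t$ and $s'\ne t$. Let $\Phi^\circ$ retain those with $s\ne s'$. Then

$$2nq\,E=\Phi^\circ(w-q,x,x)+q\,\Phi^\circ(1,x,x)+\Xi,$$

where $\Xi$ is diagonal, with $\Xi_{kk}=\sum_t\{w_t(x_{t+k}^2+x_{t-k}^2)-2q\}$.

We decouple by random partitions, as in [20]. Color the indices independently and uniformly with three colors, giving classes $\mathcal I_1,\mathcal I_2,\mathcal I_3$. Then $\Phi^\circ(w-q,x,x)$ is $27$ times the average of $\Phi(1_{\mathcal I_1}(w-q),1_{\mathcal I_2}x,1_{\mathcal I_3}x)$. Given the colors, the three arguments are independent and have independent centered coordinates. By Jensen's inequality, completing them to three independent full sequences can only increase the $L^p$ norm of a seminorm. We then symmetrize the first argument and apply (I3) to the other two. The same argument with two colors handles $\Phi^\circ(1,x,x)$. Hence, for every seminorm $\mathcal N$,

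$$nq\,\|\mathcal N(E)\|_p\lesssim\|\mathcal N(\Phi(\eta w,g,g^*))\|_p+q\|\mathcal N(\Phi(1,g,g^*))\|_p+\|\mathcal N(\Xi)\|_p.\tag{6}$$

For fixed $k$, the pairs $\{t,t+k\}$ are the edges of a union of cycles, so they split into three classes of disjoint pairs. Also, $\mathbb E(w_tx_{t\pm k}^2)^r\le r!\,C^rq$. Thus (I5) and (5) give

$$\||\Xi|_{\rm op}\|_p\lesssim(nqp)^{1/2}.\tag{7}$$

Finally, direct calculation shows that

$$\Phi(1,g,g^*)_{kl}=h_{|k-l|}+h_{k+l},\qquad h_j:=\sum_tg^*_t(g_{t+j}+g_{t-j}).\tag{8}$$

This expression is symmetric in $g$ and $g^*$.

LEMMA 4. *For $0\le b\le\bar b$, $\|\delta_b^2\|_p\lesssim p(2^b+p)/(nq)$.*

PROOF. We bound $\|\delta_b\|_p^2$. The same argument with $2p$ in place of $p$, and $D$ unchanged, gives the claim. Restrict all vectors and matrices to the first $L=2^{b+1}-1$ lags, and use (6) with the operator norm.

By the symmetry in (8),

$$2\Phi(1,g,g^*)=\Phi(1,g^+,g^+)-\Phi(1,g^-,g^-),\qquad g^\pm=2^{-1/2}(g\pm g^*).$$

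Moreover, $\Phi(1,g,g)=\Pi H_L(g)H_L(g)'\Pi'$, where $(\Pi z)_k=z_k+z_{-k}$. Lemma 2 and (5) therefore give

$$\||\Phi(1,g,g^*)|_{\rm op}\|_p\lesssim(pLn)^{1/2},\qquad\||\Phi(1,g,g)|_{\rm op}\|_p\lesssim n.$$

For the remaining term we follow Rudelson [19]. Let $Y=\max_t|y_t(g)|$ and $V=|\Phi(w,g,g)|_{\rm op}$. By (I1), $\|Y\|_{2p}\lesssim(L+p)^{1/2}$. Write $w=q+(w-q)$, symmetrize, and apply (I4) conditionally on $w$ and $g$. This gives

$$\|V\|_p\lesssim nq+p^{1/2}\|Y\|_{2p}\|V\|_p^{1/2}.$$

It follows that $\|V\|_p\lesssim nq+p(L+p)\lesssim nq$. A second application of (I4) yields

$$\||\Phi(\eta w,g,g^*)|_{\rm op}\|_p\lesssim p^{1/2}\|Y\|_{2p}\|V\|_p^{1/2}\lesssim\{p(L+p)nq\}^{1/2}.$$

Together with (6) and (7), these bounds prove the lemma. □

Let $\mathcal C$ be the set of $c\in\mathbb R^m$ such that $|c_k|\le1/k$ for all $k$, and $|\sum_{k\le L}c_k\cos k\theta|\le3$ for all $L\le m$ and all $\theta$.

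LEMMA 5. *For $c\in\mathcal C$, $\ nq\,\||v_c(E)|\|_p\lesssim(nqp)^{1/2}+p^2$.*

PROOF. Apply (6) with $\mathcal N(M)=|v_c(M)|$. The term in $\Xi$ is covered by (7), because $|c|\lesssim1$.

By (8), $v_c(\Phi(1,g,g^*))=\Lambda h$, where $h=(h_j)_{0\le j\le2D}$. The entry $\Lambda_{lj}$ is a sum of at most three terms, each bounded by $1/k$ for some $k$ with $l<2k$ and $j\le k+l$. Thus $|\Lambda_{lj}|\le15/(l+j)$. Consequently $|\Lambda|_{\rm F}^2\lesssim\log n$, and $|\Lambda|_{\rm op}\lesssim1$ by Hilbert's inequality. Given $g$, the vector $h$ is the image of $g^*$ under a matrix of norm at most $2|H_{2D}(g)|_{\rm op}$. By (I1) and Lemma 2,

$$q\,\||v_c(\Phi(1,g,g^*))|\|_p\lesssim q(pn)^{1/2}\le(nqp)^{1/2}.$$

It remains to consider $\Phi(\eta w,g,g^*)$. Put

$$z_t^{(b)}:=\frac12\sum_{k\in J_b}c_ky_{tk}(g)+\sum_{k=2^{b+1}}^Dc_ky_{tk}(g),\qquad\zeta_t^{(b)}:=\eta_tw_tz_t^{(b)},\qquad S_b:=|\zeta^{(b)}|^2.$$

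The coefficient vector defining $z^{(b)}$ has squared norm $O(2^{-b})$ and satisfies the hypothesis of Lemma 3. That lemma, applied to the pairs $(a_t,g_t)$, and the normality of $z_t^{(b)}$ give

$$\|S_b\|_{p/2}\lesssim nq2^{-b}+p,\qquad\Big\|\max_t|z_t^{(b)}|\Big\|_p^2\lesssim p2^{-b}.$$

Now $v_c(\Phi(\eta w,g,g^*))=\Omega g^*$, where $\Omega_{lt}=\zeta^{(b)}_{t+l}+\zeta^{(b)}_{t-l}$ for $l\in J_b$. The block $\Omega_b$ of these rows satisfies $|\Omega_b|_{\rm F}^2\le2^{b+2}S_b$. Lemma 2, applied conditionally on $(w,g)$ with $\xi=\eta$ and $L=2^{b+1}-1$, gives

$$\||\Omega_b|_{\rm op}\|_p^2\lesssim nq2^{-b}+p^2.$$

There are $O(p)$ blocks, $|\Omega|_{\rm op}^2\le\sum_b|\Omega_b|_{\rm op}^2$, and $Dp\le nq$. Therefore

$$\||\Omega|_{\rm F}\|_p^2\lesssim nqp,\qquad\||\Omega|_{\rm op}\|_p^2\lesssim nq+p^3.$$

An application of (I1) to $g^*$ completes the proof. □

LEMMA 6. *For every $q\in(0,1]$ and every $c\in\mathcal C$,*

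$$q\,\||(A-Q)'c|\|_p^2\lesssim\frac pn+\min\Big(q,\frac{p^4}{n^2q}\Big).$$

PROOF. Let $c^>$ be the part of $c$ at lags above $D$. Since $|Q'c^>|=|c^>|$, Lemma 3 gives

$$q\,\||(A-Q)'c^>|\|_p^2\lesssim q|c^>|^2+p/n.$$

If $nq<32p^2$, then $c^>=c$ and $q\lesssim p^4/(n^2q)$, and we are done.

Otherwise, $q|c^>|^2\le q/D\lesssim p/n$ by (5). Because $|c_{[b]}|\le2^{-b/2}$, Lemma 4 gives

$$\sum_b\|\delta_b^2\|_p|c_{[b]}|\lesssim\frac{pD^{1/2}+p^2}{nq}\lesssim\Big(\frac p{nq}\Big)^{1/2}+\frac{p^2}{nq}.$$

By Lemmas 1 and 5, the same bound holds for $\||(A-Q)'(c-c^>)|\|_p$. Square it and multiply by $q$, noting that now $p^4/(n^2q)\le q$. □

The next lemma supplies the martingales of Section 2. From here on,

$$p:=(\gamma+2)\log n,$$

constants may depend on $\gamma$ and on the law of the process, and $n$ is large enough that $p^4\le n$. Smaller $n$ are absorbed in the constant in (1).

LEMMA 7. *Assuming* A1, *$\varepsilon_0$ has the law of $M(\infty)$, where $M(u)=\int_0^ua\,dW$ is bounded in $L^2$ and $0\le a\le1$. The sub-Gaussian norm of $M(u)/\sigma(u)$ is bounded uniformly in $u>0$. Moreover, there is a deterministic time $u_n$, with $q>0$ on $(0,u_n)$, such that*

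$$\Pr\{M(u_n)\ne M(\infty)\}\le e^{-p},\qquad\int_{u_n}^\infty q\lesssim pe^{-p},\tag{9}$$

$$\int_0^{u_n}\Big\{\frac pn+\min\Big(q(u),\frac{p^4}{n^2q(u)}\Big)\Big\}du\lesssim\frac{p^{2\kappa-1}}n.\tag{10}$$

PROOF. Under A2 we use the martingale of Bass [2]. Let $L$ be the Lipschitz constant of $\varphi$, and put $u_n=L^2$ and $M(u)=\mathbb E[\varphi(W(L^2)/L)\mid\mathcal F_u]$. For $u<L^2$,

$$a(u)=L^{-1}\mathbb E[\varphi'(W(L^2)/L)\mid\mathcal F_u]\in[0,1],\qquad q(u)\ge L^{-2}\{\mathbb E\varphi'(N)\}^2>0,$$

and $a=0$ afterward. The bound $a\le1$ makes $M(u)$ sub-Gaussian with norm $O(u^{1/2})$, while $\sigma^2(u)\gtrsim u$ for $u\le L^2$. All the claims follow, with $\kappa=1$.

Otherwise, take a Skorokhod embedding [17], that is, a stopping time $\tau$ with $\mathbb E\tau=1$ and $W(\tau)$ distributed as $\varepsilon_0$. Put $M(u)=W(u\wedge\tau)$, so that $q(u)=\Pr\{\tau>u\}$. The sub-Gaussian norm of $M(u)$ is $O(u^{1/2})$ because $a\le1$, and $O(1)$ by Jensen's inequality. On the other hand,

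$$\sigma^2(u)=\mathbb E(u\wedge\tau)\ge(u\wedge1)\,\mathbb E(1\wedge\tau).$$

This proves the first assertion.

Let $R=1$ if $\varepsilon_0$ is bounded and $R=p$ otherwise. For $x\in[e^{-p},1]$, let $u(x)$ be the first time at which $q\le x$. Then

$$\int_{\{q\le x\}}q=\mathbb E\{M(\infty)-M(u(x))\}^2\le\mathbb E\big[M^2(\infty)1\{\tau>u(x)\}\big]\lesssim Rx.\tag{11}$$

In the unbounded case, the last step uses the fact that, by A1, the integral of $\varepsilon_0^2$ over an event of probability at most $x$ is $O(x\log(e/x))$. Taking $u_n=u(e^{-p})$ gives (9).

By (11), each set $\{u:x/2<q(u)\le x\}$ has measure $O(R)$. Put $q_0=p^2/n$. Summing over dyadic $x$ gives $u_n\lesssim Rp$ and $\int_{\{q>q_0\}}du/q\lesssim R/q_0$. Also, $\int_{\{q\le q_0\}}q\lesssim Rq_0$. The left side of (10) is therefore $O(Rp^2/n)$, as required. □

LEMMA 8. *Assuming* A1 *and* A3, $\|\sup_s|S_n(s)-S_n^0(s)|\|_p\lesssim p$.

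PROOF. For $1\le j\le m$, put

$$\omega_j:=n^{-1/2}\sum_{t=1}^n\varepsilon_te^{it\lambda_j},\qquad\varrho_j:=\frac{n^{-1/2}}{\psi(\lambda_j)}\sum_{t=1}^nX_te^{it\lambda_j}-\omega_j.$$

Then

$$S_n(s)-S_n^0(s)=\sum_{j\le ms}\{|\varrho_j|^2+2\operatorname{Re}(\varrho_j\bar\omega_j)\}.\tag{12}$$

Let $\mathcal D(x)=n^{-1/2}\sum_{t=1}^ne^{itx}$, and let $\langle x\rangle$ be the distance from $x$ to $2\pi\mathbb Z$, so that $|\mathcal D(x)|\le\pi n^{-1/2}/\langle x\rangle$. The variable $\varrho_j$ is linear in $(\varepsilon_t)_{t\in\mathbb Z}$, and its coefficient sequence has Fourier transform

$$f_j(\lambda)=\mathcal D(\lambda_j-\lambda)\{\psi(\lambda)/\psi(\lambda_j)-1\}.$$

We claim that

$$|f_j(\lambda)|\lesssim n^{-1/2}\,\frac{1+|\lambda/\lambda_j|^{-d}}{|\lambda|+\lambda_j},\qquad0<|\lambda|\le\pi.\tag{13}$$

If $\langle\lambda-\lambda_j\rangle\le\lambda_j/2$, then A3 and the mean value theorem give $|\psi(\lambda)/\psi(\lambda_j)-1|\lesssim\langle\lambda-\lambda_j\rangle/\lambda_j$, and $|\lambda|\le3\lambda_j/2$. Otherwise, $|\lambda|+\lambda_j\le5\langle\lambda-\lambda_j\rangle$, and the bounds on $|\psi|$ suffice. This proves (13).

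Since $|d|<1/2$, (13) implies

$$\int|f_j|^2\lesssim\frac1j,\qquad\int|f_j(\lambda)||\lambda|^{-1/2}d\lambda\lesssim(n\lambda_j)^{-1/2},\qquad\sum_j|f_j(\lambda)|\lambda_j^{-1/2}\lesssim\Big(\frac n{|\lambda|}\Big)^{1/2}.$$

For the last bound, the majorant of the summand decreases in $\lambda_j$, so the sum can be compared with an integral. By the first bound, the map $\varepsilon\mapsto(\varrho_j)_{j\le m}$ has squared Frobenius norm $O(\log n)$. By the other two and Schur's test, its operator norm is $O(1)$. The map $\varepsilon\mapsto(\omega_j)_{j\le m}$ is a contraction. Hence, for each $s$, the quadratic form (12) has operator norm $O(1)$ and Frobenius norm $O((\log n)^{1/2})$.

To bound its mean, write

$$\mathbb E\varrho_j\bar\omega_j=\frac1{2\pi}\int_{-\pi}^\pi|\mathcal D(x)|^2\Big\{\frac{\psi(\lambda_j+x)}{\psi(\lambda_j)}-1\Big\}dx.$$

On $|x|\le\lambda_j/2$, the linear Taylor term integrates to zero because $|\mathcal D|^2$ is even. The Taylor remainder is $O(x^2/\lambda_j^2)$ and contributes $O(1/j)$. The rest of the integral is at most a constant times

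$$n^{-1}\int_{-\pi}^{\pi}\frac{1+|\lambda/\lambda_j|^{-d}}{(|\lambda|+\lambda_j)^2}d\lambda\lesssim\frac1j.$$

So (12) has mean $O(\log n)$. Apply (I2), which extends to infinite sequences by truncation and Fatou's lemma, and take the maximum over the values of $\lfloor ms\rfloor$. □

**6. Proofs.** We now combine the lemmas. An event will be called *typical* if it fails with probability $O(n^{-\gamma})$.

PROOF OF THEOREM 1. Take independent copies of the martingale in Lemma 7. For $0<u<u_n$, define $Q(u)$ as in Section 2, with the cutoff $D$ that Section 5 assigns to $q(u)$. For other $u$, put $Q(u)=(0,I_m)$. Define $G$ by (3), and let $G(u)$ be the same integral stopped at $u$.

For $c\in\mathcal C$ and $u\le u_n$, the process $c'\{F(u)-G(u)\}$ is a continuous martingale with quadratic variation $\int_0^u\ell^2|(A-Q)'c|^2$. A continuous martingale $U$ starting at zero satisfies $\|U\|_p\le2p^{1/2}\|[U]^{1/2}\|_p$ for $p\ge2$, where $[U]$ is its quadratic variation; see [4]. Since $\ell^2\le2q$, Minkowski's inequality, Lemma 6 and (10) give

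$$\|c'\{F(u_n)-G(u_n)\}\|_p^2\lesssim p\int_0^{u_n}q\,\||(A-Q)'c|\|_p^2\,du\lesssim\frac{p^{2\kappa}}n.$$

By (9), $F(u_n)=F$ outside an event of probability at most $ne^{-p}$, and $c'\{G-G(u_n)\}$ is centered normal with variance $O(pe^{-p})$. By Markov's inequality, for any fixed family of at most $n$ vectors $c(j)\in\mathcal C$, typically

$$\max_j|c(j)'(F-G)|\lesssim p^\kappa n^{-1/2}.\tag{14}$$

We apply this to

$$c_k(j):=\frac1n\sum_{|i|\le j}\cos(k\lambda_i)=\frac{\sin(\pi ks_j)}{n\sin(\pi k/n)},\qquad s_j:=\frac{2j+1}n,\qquad0\le j\le m.$$

To check that $c(j)\in\mathcal C$, note that $\beta_k:=1/\{n\sin(\pi k/n)\}$ decreases on $1\le k\le m$ and is at most $1/(2k)$. For $0<x\le\pi$, split $\sum_{k\le L}\beta_k\sin kx$ at $k=\pi/x$. The first part is at most $\pi/2$ in absolute value. By Abel summation, the second is at most $1/2$. Since $\sin(\pi ks_j)\cos k\theta$ is the average of two sines, $c(j)\in\mathcal C$.

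Parseval's identity on $\mathbb Z_n$ gives

$$\sum_{k=1}^{n-1}c_k(j)c_k(j')=s_j\wedge s_{j'}-s_js_{j'},$$

and $c_{n-k}(j)=c_k(j)$. Let $N$ be a further independent standard normal variable. Then the variables

$$B_n(s_j):=2^{1/2}\sum_{k=1}^mc_k(j)G_k+1\{n\text{ even}\}\frac{(-1)^j}nN$$

have the joint law of a Brownian bridge at the points $s_j$. Using independent randomness, we complete them to a Brownian bridge on $[0,1]$.

Let $r_k=n^{-1}\sum_{t\in\mathbb Z_n}\varepsilon_t\varepsilon_{t+k}$. Then $I_\varepsilon(\lambda_i)=\sum_{k\in\mathbb Z_n}r_k\cos(k\lambda_i)$ and $|r_k|\le r_0$. Summing over $|i|\le j$ yields

$$\sum_{i=1}^j\{I_\varepsilon(\lambda_i)-r_0\}=n^{1/2}c(j)'F+O(I_\varepsilon(0)+r_0).$$

The following bounds are typical, by (I2) and the standard tail bounds for Brownian motion:

$$I_\varepsilon(0)\lesssim p,\qquad|r_0-1|\lesssim(p/n)^{1/2},\qquad|N|+\sup|B_n|\lesssim p^{1/2},\qquad\sup_s|B_n(s)-B_n(s_{\lfloor ms\rfloor})|\lesssim(p/n)^{1/2}.$$

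For the last one we use $|s-s_{\lfloor ms\rfloor}|=O(1/n)$. Combining them with (14) and $n/2=m+O(1)$, we find that typically

$$S_n^0(s)=msr_0+m^{1/2}B_n(s)+O(p^\kappa)\qquad\text{uniformly in }s\in[0,1].\tag{15}$$

Since $B_n(1)=0$, it follows that $S_n^0(1)=m\{1+O((p/n)^{1/2})\}$, and

$$\alpha_n^0(s)=\frac{m^{1/2}\{S_n^0(s)-sS_n^0(1)\}}{S_n^0(1)}=\frac{B_n(s)+O(p^\kappa n^{-1/2})}{1+O((p/n)^{1/2})}=B_n(s)+O(p^\kappa n^{-1/2}).$$

This is (1). □

PROOF OF THEOREM 2. Add independent innovations $\varepsilon_t$, $t\notin\{1,\dots,n\}$, to the space just constructed. By Lemma 8 and Markov's inequality, typically $\sup|S_n-S_n^0|\lesssim p$. Hence (15) holds for $S_n$, and the last step of the previous proof applies unchanged. □

PROOF OF THEOREM 3. Davis and Mikosch [7] proved that $\max_{1\le j\le m}I_\varepsilon(\lambda_j)-\log m$ converges to the Gumbel law for i.i.d. variables with mean zero, variance one and a finite moment of order greater than two. By the proof of Lemma 8, $\varrho_j$ is sub-Gaussian with norm $O(j^{-1/2})$, so $\max_j|\varrho_j|=O_p(1)$. Therefore

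$$\max_{1\le j\le m}\frac{I_X(\lambda_j)}{|\psi(\lambda_j)|^2}=(1+o_p(1))\log n.$$

Also $S_n(1)/m\to1$ in probability. So the largest increment of $\alpha_n$ between consecutive grid points is $(1+o_p(1))m^{-1/2}\log n$. All the corresponding increments of $B_n$ are uniformly $O_p((\log n/n)^{1/2})$. At one endpoint of the interval carrying the largest increment, the difference $|\alpha_n-B_n|$ must then be at least $(2^{-1/2}-o_p(1))n^{-1/2}\log n$. □

PROOF OF THEOREM 4. For (a), Theorem 2 with $\gamma=1$ gives

$$\Pr\{\chi(B)\le x-C\Delta_n\}-C/n\le\Pr\{\chi(\alpha_n)\le x\}\le\Pr\{\chi(B)\le x+C\Delta_n\}+C/n,$$

and the density of $\chi(B)$ is bounded.

For (b), recall that $\overline K(x)=2\sum_{k\ge1}(-1)^{k-1}e^{-2k^2x^2}$ for $x>0$, and that this law has a bounded density. Hence $\overline K(x)\gtrsim e^{-2x^2}$ and $|\overline K'(x)|\lesssim(1+x)\overline K(x)$. In the stated range it follows that

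$$\overline K(x)\gtrsim n^{-2\gamma},\qquad\overline K(x\pm C\Delta_n)=\overline K(x)\{1+O((1+x)\Delta_n)\}.$$

Now argue as in (a), using Theorem 2 with exponent $2\gamma+1$.

Part (c) follows directly from Theorem 2, because $\kappa\le2$. □

## REFERENCES

[1] Bartlett, M. S. (1955). *An Introduction to Stochastic Processes.* Cambridge Univ. Press.

[2] Bass, R. F. (1983). Skorokhod imbedding via stochastic integrals. *Séminaire de Probabilités XVII. Lecture Notes in Math.* **986** 221–224.

[3] Brown, R. L., Durbin, J. and Evans, J. M. (1975). Techniques for testing the constancy of regression relationships over time. *J. Roy. Statist. Soc. Ser. B* **37** 149–192.

[4] Carlen, E. and Krée, P. (1991). $L^p$ estimates on iterated stochastic integrals. *Ann. Probab.* **19** 354–368.

[5] Csörgő, M. and Révész, P. (1978). Strong approximations of the quantile process. *Ann. Statist.* **6** 882–894.

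[6] Dahlhaus, R. (1985). On the asymptotic distribution of Bartlett's $U_p$-statistic. *J. Time Ser. Anal.* **6** 213–227.

[7] Davis, R. A. and Mikosch, T. (1999). The maximum of the periodogram of a non-Gaussian sequence. *Ann. Probab.* **27** 522–536.

[8] Delgado, M. A., Hidalgo, J. and Velasco, C. (2005). Distribution free goodness-of-fit tests for linear processes. *Ann. Statist.* **33** 2568–2609.

[9] Durbin, J. (1969). Tests for serial correlation in regression analysis based on the periodogram of least-squares residuals. *Biometrika* **56** 1–15.

[10] Eldan, R., Mikulincer, D. and Zhai, A. (2020). The CLT in high dimensions: Quantitative bounds via martingale embedding. *Ann. Probab.* **48** 2494–2524.

[11] Grenander, U. and Rosenblatt, M. (1953). Statistical spectral analysis of time series arising from stationary stochastic processes. *Ann. Math. Statist.* **24** 537–558.

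[12] Klüppelberg, C. and Mikosch, T. (1996). Gaussian limit fields for the integrated periodogram. *Ann. Appl. Probab.* **6** 969–991.

[13] Koike, Y. (2023). High-dimensional central limit theorems for homogeneous sums. *J. Theoret. Probab.* **36** 1–45.

[14] Kokoszka, P. and Mikosch, T. (1997). The integrated periodogram for long-memory processes with finite or infinite variance. *Stochastic Process. Appl.* **66** 55–78.

[15] Komlós, J., Major, P. and Tusnády, G. (1975). An approximation of partial sums of independent RV's, and the sample DF. I. *Z. Wahrsch. Verw. Gebiete* **32** 111–131.

[16] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces.* Springer, Berlin.

[17] Obłój, J. (2004). The Skorokhod embedding problem and its offspring. *Probab. Surv.* **1** 321–390.

[18] Robinson, P. M. (1995). Gaussian semiparametric estimation of long range dependence. *Ann. Statist.* **23** 1630–1661.

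[19] Rudelson, M. (1999). Random vectors in the isotropic position. *J. Funct. Anal.* **164** 60–72.

[20] Rudelson, M. and Vershynin, R. (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electron. Commun. Probab.* **18**, no. 82.

[21] Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12** 389–434.
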